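# Boundary condensation in the stationary Keller–Segel system: every dimension, and every small parameter in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem for $-\Delta u+u=\lambda e^u$ in a smooth bounded domain $\Omega\subset\mathbb R^N$, which describes the steady states of the Keller–Segel system. For every $N\ge2$, and with no symmetry assumption, we construct solutions with mass of order $|\ln\lambda|$ and a layer along the whole of $\partial\Omega$. This proves a conjecture of del Pino, Pistoia and Vaira. The excluded values of $|\ln\lambda|$ larger than $R$ have measure $O(R^{-K})$ for every $K$. We also obtain a complete expansion and the asymptotics of the Morse index. For $N=2$, a second construction gives boundary condensation for all small $\lambda$, with no non-resonance condition.

## 1. Introduction and statement of the main results

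The Keller–Segel model [11] describes cells of density $v$ drifting up the gradient of a chemical $u$ that they produce:
$$v_t=\Delta v-\nabla\cdot(v\nabla u),\qquad \tau u_t=\Delta u-u+v .$$
At a steady state with no flux through the boundary, $\ln v-u$ is constant. Thus $v=\lambda e^u$ for some $\lambda>0$, and
$$-\Delta u+u=\lambda e^u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain with $C^\infty$ boundary and $\nu$ is the inner normal. The *mass* of a solution is $\int_\Omega\lambda e^u=\int_\Omega u$.

In the plane, solutions with bounded mass can concentrate as $\lambda\to0$ only at finitely many points [19, 20]. Del Pino and Wei [8] constructed solutions with any fixed number of such points; see [2] for surfaces.

Solutions with unbounded mass can concentrate on the entire boundary. To describe them, let
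$$\Delta\mathcal U=\mathcal U\ \text{in }\Omega,\qquad \mathcal U=1\ \text{on }\partial\Omega,\qquad b=-\partial_\nu\mathcal U>0,\qquad m=\int_{\partial\Omega}b=\int_\Omega\mathcal U .$$
We say that a family of solutions *condenses on $\partial\Omega$ with strength $\alpha>0$* if, as $\lambda\to0$,
$$\frac{u_\lambda}{|\ln\lambda|}\to\alpha\,\mathcal U\ \text{ locally uniformly in }\Omega,\qquad \frac{\lambda e^{u_\lambda}}{|\ln\lambda|}\rightharpoonup\alpha\, b\,\delta_{\partial\Omega}\ \text{ as measures on }\overline\Omega. \tag{1.2}$$

Pistoia and Vaira [18] found such a family, with $\alpha=1$, in balls. Del Pino, Pistoia and Vaira [7] did so in general planar domains, for a sequence $\lambda\to0$ satisfying a non-resonance condition. They conjectured that the same happens for $N\ge3$. Later work treats radial layers [3, 4, 5], concentration on $(N-2)$-dimensional submanifolds in rotationally symmetric domains [1], and layers for the planar Liouville equation [12]. To our knowledge, the conjecture has remained open outside radial domains, and the non-resonance condition has not been removed for general planar domains.

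The shape of the layer is easy to guess. Define $\varepsilon\in(0,1)$ by
$$\lambda=8\varepsilon^{-2}e^{-2/\varepsilon}, \tag{1.3}$$
so that $\varepsilon|\ln\lambda|\to2$. (The parameter of [7] is $\varepsilon/\sqrt2$.) Let $y$ be the distance to $\partial\Omega$. The function $\ln\big(2b^2\varepsilon^{-2}\operatorname{sech}^2(by/\varepsilon)\big)-\ln\lambda$ solves $u_{yy}+\lambda e^u=0$. For $y\gg\varepsilon$ it is close to $\frac2\varepsilon(1-by)+2\ln b$, which matches $\frac2\varepsilon\,\mathcal U$ at leading order.

Our first result proves the conjecture. We write $O(r^\infty)$ for a quantity that is $O(r^K)$ for every $K$ as $r\to0$. The coordinates $(\theta,y)$ and the cut-off $\chi$ are defined in Section 2.1.

**Theorem 1.1.** *Let $N\ge2$. There are $\varepsilon_0>0$ and a set $\mathcal E$ with $|\mathcal E\cap(0,r)|=O(r^\infty)$ such that, for every $\varepsilon\in(0,\varepsilon_0]\setminus\mathcal E$, problem (1.1) with $\lambda$ given by (1.3) has a positive solution $u_\lambda$. These solutions have the following properties.*

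*(i) They satisfy (1.2) with $\alpha=1$. More precisely, for every $n$ and uniformly in $\overline\Omega$,*
$$u_\lambda=\frac2\varepsilon\,\mathcal U+\sum_{j=0}^n\varepsilon^j\Big(\mathcal U_j+\chi(y)V_j\big(\theta,\tfrac y\varepsilon\big)\Big)+O(\varepsilon^{n+1}).$$
*The functions $\mathcal U_j,V_j$ are smooth and independent of $\varepsilon$, each $V_j(\theta,t)$ decays exponentially in $t$, and $V_0=-2\ln(1+e^{-2b(\theta)t})$.*

*(ii) Each $u_\lambda$ is nondegenerate, with Morse index*
$$\frac{\omega_{N-1}}{(2\pi\varepsilon)^{N-1}}\int_{\partial\Omega}b^{N-1}+O(\varepsilon^{2-N}), \tag{1.4}$$
*where $\omega_{N-1}$ is the volume of the unit ball of $\mathbb R^{N-1}$.*

*(iii) The numbers in $(R,\infty)$ that are not the mass of one of these solutions form a set of measure $O(R^{-K})$ as $R\to\infty$, for every $K$.*

The unbounded Morse index reflects the resonance: eigenvalues of the linearization cross zero infinitely often as $\lambda\to0$. Our second result shows that in the plane this does not obstruct condensation.

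**Theorem 1.2.** *Let $N=2$ and $\ell=|\ln\lambda|$. There are $M_0,\lambda_0,C>0$, depending only on $\Omega$, such that for every $\lambda\in(0,\lambda_0)$ and every integer*
$$1\le k\le\frac m{4\pi}\,(\ell-M_0\ln\ell)$$
*problem (1.1) has a positive solution $u_{\lambda,k}$ with*
$$\Big|\int_\Omega\lambda e^{u_{\lambda,k}}-4\pi k\Big|\le\frac1\ell,\qquad \Big\|u_{\lambda,k}-\frac{4\pi k}m\,\mathcal U\Big\|_{L^1(\Omega)}\le C\ln\ell. \tag{1.5}$$
*If $4\pi k/(m\ell)\to\alpha\in(0,1]$, these solutions satisfy (1.2).*

Taking the largest admissible $k$ gives all the conclusions of [7, Theorem 1.1] for **every** small $\lambda$. Moreover, every strength $\alpha\in(0,1]$ occurs, and (1.1) has at least $(\frac m{4\pi}-o(1))|\ln\lambda|$ solutions.

The solutions of Theorem 1.2 are chains of $k$ boundary bubbles, not one-dimensional layers. For $N\ge3$ we do not know whether the set $\mathcal E$ can be removed.

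We prove Theorem 1.1 by the strategy that Malchiodi and Montenegro [15, 16] introduced for $-\varepsilon^2\Delta u+u=u^p$. One builds an approximation of arbitrarily high order and then shows that small eigenvalues move with $\varepsilon$. See also [14], and [17] for exceptional sets of this size.

Here the layer interacts with the interior of $\Omega$, and the linearized one-dimensional equation has solutions that do not decay. Two observations deal with this. First, the bounded solution $\tanh(bt)$ makes the matching triangular (Section 2), so the error can be made $O(\varepsilon^\infty)$ (Section 3). Second, eigenfunctions with small eigenvalue have the normal profile $\operatorname{sech}(by/\varepsilon)$, which forces their eigenvalues to increase with $\varepsilon$. We use this in Section 4 and prove it in Section 5.

Theorem 1.2 is proved in Section 6. We use the bubbles of [8] and an $L^s$ setting with $s$ near $1$, as in [9]. As in [13] for a different equation, the number of concentration points grows. We place them near Fekete points and separate them by an adaptation of Dahlberg's argument [6]. The key point is that all constants in the reduction are polynomial in $\ell$.

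## 2. The main term

We write $\|\cdot\|$ for the norm of $H^1(\Omega)$ and $\|\cdot\|_q$ for that of $L^q(\Omega)$. Constants $c,C>0$ are independent of $\lambda$, which is always small.

### 2.1. The problem close to the boundary

In $\mathcal D=\{y<d\}$ we use the coordinates $x=\theta+y\nu(\theta)$, $\theta\in\partial\Omega$. The Euclidean metric is $dy^2+g_y$, and
$$\Delta=\partial_y^2+h(\theta,y)\partial_y+\Delta_{g_y}$$
with $h$ smooth. We take $d$ so small that $dx\ge(1-c_0/2)\,dy\,d\theta$ in $\mathcal D$, where $c_0$ is the absolute constant of Lemma 5.1. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,d/2]$ and supported in $[0,d)$.

By the strong maximum principle and Hopf's lemma, there is $\gamma>0$ with
$$\mathcal U\le1-2\gamma y\ \text{ in }\Omega,\qquad\text{and hence}\qquad b\ge2\gamma. \tag{2.1}$$
Let $\mathcal X$ be the Fréchet space of smooth functions $V(\theta,t)$ on $\partial\Omega\times[0,\infty)$ such that $(1+t)^ne^{2\gamma t}D^\beta V$ is bounded for all $n$ and $\beta$.

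We look for an approximation $U=\varepsilon^{-1}A(x)+\chi(y)V(\theta,y/\varepsilon)$, with $V\in\mathcal X$ and
$$\Delta A=A\ \text{ in }\Omega,\qquad \partial_\nu A+V_t(\cdot,0)=0\ \text{ on }\partial\Omega. \tag{2.2}$$
Then $\partial_\nu U=0$. For $y=\varepsilon t\le d/2$, the quantity $\varepsilon^2(\Delta U-U+\lambda e^U)$ equals
$$\mathcal R=V_{tt}+\varepsilon h(\theta,\varepsilon t)V_t+\varepsilon^2(\Delta_{g_{\varepsilon t}}V-V)+8e^W,\qquad W=\frac{A(\theta,\varepsilon t)-2}\varepsilon+V. \tag{2.3}$$

### 2.2. Matching the layer with the interior

Set $p(\theta,t)=2b^2\operatorname{sech}^2(bt)$, which belongs to $\mathcal X$.

**Lemma 2.1.** *Given $F\in\mathcal X$ and $g\in C^\infty(\partial\Omega)$, there are $V\in\mathcal X$ and $a\in C^\infty(\partial\Omega)$ such that $V_{tt}+p(V+a)=F$ and $V_t(\cdot,0)=g$.*

*Proof.* The functions $Z_1=\tanh(bt)$ and $Z_2=1-bt\tanh(bt)$ solve $Z_{tt}+pZ=0$, and $Z_1'Z_2-Z_1Z_2'=b$. Therefore
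$$Y(t)=\frac1b\int_t^\infty\big(Z_2(t)Z_1(s)-Z_1(t)Z_2(s)\big)F(s)\,ds$$
belongs to $\mathcal X$ and solves $Y_{tt}+pY=F$. Take $a=(g-Y_t(\cdot,0))/b$ and $V=Y+a(Z_1-1)$. ∎

**Lemma 2.2.** *There are $\mathcal U_j\in C^\infty(\overline\Omega)$ and $V_j\in\mathcal X$ such that the series*
$$A=2\,\mathcal U+\sum_{j\ge0}\varepsilon^{j+1}\mathcal U_j,\qquad V=\sum_{j\ge0}\varepsilon^jV_j$$
*satisfy (2.2) and $\mathcal R=0$ as formal power series in $\varepsilon$. Moreover, $8e^W=p$ at order zero.*

*Proof.* Put $\mathcal U_{-1}=2\,\mathcal U$. Each $\mathcal U_j$ will solve $\Delta\mathcal U_j=\mathcal U_j$, so it suffices to specify its boundary values. The coefficients of $W=\sum\varepsilon^jW_j$ are
$$W_j=V_j+\mathcal U_j(\theta,0)+\sum_{l=1}^{j+1}\frac{t^l}{l!}\,\partial_y^l\mathcal U_{j-l}(\theta,0).$$
Choose $V_0=-2\ln(1+e^{-2bt})$ and $\mathcal U_0|_{\partial\Omega}=2\ln b$. Then $W_0=V_0+2\ln b-2bt$, so that $8e^{W_0}=p=-\partial_t^2V_0$. Also $\partial_tV_0(\cdot,0)=2b$. This settles order zero.

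At order $j\ge1$ the conditions are
$$\partial_t^2V_j+p\big(V_j+\mathcal U_j(\theta,0)\big)=F_j,\qquad \partial_tV_j(\cdot,0)=-\partial_\nu\mathcal U_{j-1}.$$
Here $F_j$ depends only on the terms already constructed. Each summand of $F_j$ is $p$, or a derivative of an earlier $V_i$, multiplied by a function whose derivatives all grow at most polynomially in $t$. Hence $F_j\in\mathcal X$, and Lemma 2.1 gives $V_j$ and $\mathcal U_j|_{\partial\Omega}$. ∎

### 2.3. The main term in the whole domain

Every pair $(\mathcal U_{j-1},V_j)$ satisfies the linear conditions (2.2). Following the proof of Borel's lemma, set
$$(A_\varepsilon,V_\varepsilon)=\sum_{j\ge0}\chi(\varepsilon/\epsilon_j)\,\varepsilon^j\,(\mathcal U_{j-1},V_j).$$
If $\epsilon_j\downarrow0$ fast enough, this is a smooth map from $[0,1]$ to $C^\infty(\overline\Omega)\times\mathcal X$. It satisfies (2.2), and its Taylor series at $0$ is that of Lemma 2.2. Define
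$$U_\varepsilon=\varepsilon^{-1}A_\varepsilon+\chi(y)V_\varepsilon(\theta,y/\varepsilon),\qquad P_\varepsilon=\lambda e^{U_\varepsilon},$$
$$S_\varepsilon=-\Delta U_\varepsilon+U_\varepsilon-P_\varepsilon,\qquad L_\varepsilon=-\Delta+1-P_\varepsilon .$$
We consider $L_\varepsilon$ on $L^2(\Omega)$ with the Neumann condition and denote its eigenvalues by $\sigma_1(\varepsilon)\le\sigma_2(\varepsilon)\le\cdots$. The next result is proved in Section 5.

**Proposition 2.3.** *For all small $\varepsilon$ the following hold.*

*(a) If $L_\varepsilon\phi=\sigma\phi$ with $|\sigma|\le\frac12$, then $-\int_\Omega(\partial_\varepsilon P_\varepsilon)\phi^2\ge c\,\varepsilon^{-3}\int_\Omega\phi^2$.*

*(b) The number of negative eigenvalues of $L_\varepsilon$ is given by (1.4).*

## 3. The error estimate

Let $\rho=e^{-\gamma y/\varepsilon}$ and $q=2p+tp_t$. We regard $p$ and $q$ as functions on $\Omega$, evaluated at $(\theta,y/\varepsilon)$ in $\mathcal D$ and equal to zero elsewhere.

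**Lemma 3.1.** *We have $\|S_\varepsilon\|_\infty=O(\varepsilon^\infty)$ and, in $\Omega$,*
$$|P_\varepsilon-\varepsilon^{-2}p|+|\varepsilon\partial_\varepsilon P_\varepsilon+\varepsilon^{-2}q|\le C\varepsilon^{-1}\rho. \tag{3.1}$$
*In particular, $P_\varepsilon\le C\varepsilon^{-2}$.*

*Proof.* Since $A_\varepsilon=2\,\mathcal U+O(\varepsilon)$, (2.1) gives $P_\varepsilon\le C\varepsilon^{-2}\rho^4$. Also $|\partial_\varepsilon\ln P_\varepsilon|\le C\varepsilon^{-2}$. Both claims follow in $\{y\ge d/2\}$, where $\chi V_\varepsilon$ and its derivatives are exponentially small.

For $\varepsilon t\le d/2$, regard $W$ and $\mathcal R$ in (2.3) as functions of $(\varepsilon,\theta,t)$. The function $B(\varepsilon)=A_\varepsilon(\theta,\varepsilon t)-2$ vanishes at $\varepsilon=0$, so $B(\varepsilon)/\varepsilon=\int_0^1B'(s\varepsilon)\,ds$. Hence $W$ is smooth up to $\varepsilon=0$, and each of its derivatives in $(\varepsilon,t)$ is bounded by a polynomial in $t$.

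Moreover, $W\le C-4\gamma t$. Thus every such derivative of $\Pi=8e^W$ is $O(e^{-2\gamma t})$, and every $\partial_\varepsilon^n\mathcal R$ is bounded. By Lemma 2.2 and Taylor's formula, $\mathcal R=O(\varepsilon^\infty)$ uniformly.

Finally, at $t=y/\varepsilon$ we have
$$P_\varepsilon=\varepsilon^{-2}\Pi,\qquad -\varepsilon\partial_\varepsilon P_\varepsilon=\varepsilon^{-2}(2\Pi+t\Pi_t-\varepsilon\Pi_\varepsilon).$$
Since $\Pi=p$ at $\varepsilon=0$, (3.1) follows. ∎

## 4. The remainder term

### 4.1. The resonant parameters

For large $n$, let
$$I_n=(2^{-n-1},2^{-n}],\qquad s_n=2^{-n^2}+\sup_{\varepsilon\in I_n}\|S_\varepsilon\|_\infty .$$
By Lemma 3.1, $s_n=O(2^{-Kn})$ for every $K$. Define $\mathcal E$ by
$$\mathcal E\cap I_n=\{\varepsilon\in I_n:\ |\sigma_j(\varepsilon)|\le s_n^{1/4}\text{ for some }j\}.$$

**Lemma 4.1.** *The set $\mathcal E\cap I_n$ is a union of at most $C2^{nN}$ intervals, each of length at most $s_n^{1/4}$. Consequently $|\mathcal E\cap(0,r)|=O(r^\infty)$.*

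*Proof.* By the min-max principle, $\sigma_j$ is locally Lipschitz. Let $\varepsilon$ be a point of differentiability with $|\sigma_j(\varepsilon)|\le\frac12$. Take $\varepsilon_i\to\varepsilon$ and $L^2$-normalized eigenfunctions $\phi_i$ for $\sigma_j(\varepsilon_i)$. Along a subsequence, they converge in $L^2$ to a normalized eigenfunction $\phi$ for $\sigma_j(\varepsilon)$. We have
$$\big(\sigma_j(\varepsilon_i)-\sigma_j(\varepsilon)\big)\int\phi_i\phi=-\int(P_{\varepsilon_i}-P_\varepsilon)\phi_i\phi .$$
Proposition 2.3(a) therefore gives $\sigma_j'(\varepsilon)\ge c\varepsilon^{-3}\ge2$.

It follows that the truncation of $\sigma_j$ to $[-\frac12,\frac12]$ is nondecreasing, and that $\{\varepsilon\in I_n:|\sigma_j(\varepsilon)|\le s_n^{1/4}\}$ is an interval of length at most $s_n^{1/4}$. Since $P_\varepsilon\le C4^n$ on $I_n$, Weyl's law for the Neumann Laplacian shows that this interval is empty when $j>C2^{nN}$. ∎

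### 4.2. Proof of Theorem 1.1

Let $\varepsilon\in I_n\setminus\mathcal E$, so that $L_\varepsilon^{-1}$ has norm at most $s_n^{-1/4}$ on $L^2$. Since $\varepsilon^2P_\varepsilon$ is bounded, local elliptic estimates on balls of radius $\varepsilon$ give
$$\|\phi\|_\infty\le C\big(\varepsilon^{-N/2}\|\phi\|_2+\varepsilon^2\|L_\varepsilon\phi\|_\infty\big)$$
whenever $\partial_\nu\phi=0$. Thus $\|L_\varepsilon^{-1}f\|_\infty\le C\varepsilon^{-N/2}s_n^{-1/4}\|f\|_\infty$.

The function $U_\varepsilon+\phi$ solves (1.1) if
$$\phi=L_\varepsilon^{-1}\big(-S_\varepsilon+P_\varepsilon(e^\phi-1-\phi)\big).$$
On the ball $\|\phi\|_\infty\le s_n^{1/2}$ of $C(\overline\Omega)$, the right-hand side has norm at most $C\varepsilon^{-N/2-2}s_n^{3/4}$ and Lipschitz constant at most $C\varepsilon^{-N/2-2}s_n^{1/4}$. For large $n$ it is a contraction of this ball. Its fixed point depends continuously on $\varepsilon\in I_n\setminus\mathcal E$. It gives a smooth solution $u_\lambda=U_\varepsilon+O(\varepsilon^\infty)$, which is positive by the maximum principle.

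*Proof of (i).* The expansion and the first limit in (1.2) are now immediate. The second limit in (1.2) holds whenever $u_\lambda/|\ln\lambda|\to\alpha\,\mathcal U$ in $L^1(\Omega)$. Indeed, for smooth $\varphi$ with $\partial_\nu\varphi=0$,
$$\int_\Omega\frac{\lambda e^{u_\lambda}}{|\ln\lambda|}\varphi=\int_\Omega\frac{u_\lambda}{|\ln\lambda|}(\varphi-\Delta\varphi)\to\alpha\int_\Omega\mathcal U(\varphi-\Delta\varphi)=\alpha\int_{\partial\Omega}b\varphi. \tag{4.1}$$
Such functions $\varphi$ include the constants and are dense in $C(\overline\Omega)$.

*Proof of (ii).* We have $\|\lambda e^{u_\lambda}-P_\varepsilon\|_\infty\le C\varepsilon^{-2}s_n^{1/2}<s_n^{1/4}$. So the linearization at $u_\lambda$ is invertible and has as many negative eigenvalues as $L_\varepsilon$. Apply Proposition 2.3(b).

*Proof of (iii).* The function $M(\varepsilon)=\int_\Omega U_\varepsilon$ satisfies $M'(\varepsilon)=-2m\varepsilon^{-2}+O(\varepsilon^{-1})$. On each of the at most $C2^{nN}$ components of $I_n\setminus\mathcal E$, the mass $\int_\Omega u_\lambda$ is continuous and differs from $M(\varepsilon)$ by at most $|\Omega|s_n^{1/2}$. By the intermediate value theorem and Lemma 4.1, the values in $M(I_n)$ that are not attained have measure at most $C2^{n(N+2)}s_n^{1/4}$. Summing over $n$ proves (iii). ∎

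## 5. The linear theory

We now prove Proposition 2.3. The substitution $x=\tanh t$ turns $\int_{\mathbb R}f'^2dt$ and $\int_{\mathbb R}f^2\operatorname{sech}^2t\,dt$ into $\int_{-1}^1(1-x^2)f_x^2\,dx$ and $\int_{-1}^1f^2dx$. The Legendre polynomials diagonalize this pair of forms, with eigenvalues $n(n+1)$. Thus every $f$ with $f'\in L^2(\mathbb R)$ can be written as
$$f=a_0+a_1\tanh t+g,\qquad \int_{\mathbb R}g'^2\ge6\int_{\mathbb R}g^2\operatorname{sech}^2t, \tag{5.1}$$
where the three terms are orthogonal for both forms.

**Lemma 5.1.** *There are absolute constants $c_0\in(0,1)$ and $T_0$ with the following property. Let $T\ge T_0$, and let $0\le\zeta\le1$ equal $1$ on $[0,T/2]$. If $\psi\in H^1(0,T)$ and $\int_0^T\psi\,\zeta\operatorname{sech}t\,dt=0$, then*
$$\int_0^T\big(\psi'^2-2\psi^2\operatorname{sech}^2t\big)\ge c_0\Big(\int_0^T\psi'^2+\psi(0)^2\Big).$$

*Proof.* Extend $\psi$ by the constant $\psi(T)$, and let $\mathcal Q$ be the form on the left, taken over $(0,\infty)$. It suffices to bound $\mathcal Q(\psi)$ from below. The function $Z=\operatorname{sech}t$ satisfies $\int_0^\infty Z^2=1$ and $\mathcal Q(Z,f)=-\int_0^\infty Zf$.

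Choose $a$ so that $g=\psi+aZ$ satisfies $\int_0^\infty gZ^2=0$. Then $g(0)^2\le C\int g'^2$. Applying (5.1) to the even extension of $g$ gives $\mathcal Q(g)\ge\frac23\int g'^2$. Hence
$$\mathcal Q(\psi)=\mathcal Q(g)+a^2+2a\int\psi Z\ \ge\ \frac23\int g'^2+\frac{a^2}2-2\Big(\int\psi Z\Big)^2 .$$
The first two terms on the right control $\int\psi'^2+\psi(0)^2$. The hypothesis and the bound $|\psi(t)|\le|\psi(0)|+\sqrt t\,\|\psi'\|_{L^2}$ give
$$\Big|\int\psi Z\Big|\le Ce^{-T/4}\big(|\psi(0)|+\|\psi'\|_{L^2}\big).$$
So the last term is absorbed for large $T$. ∎

From now on $Z=\chi(y)\operatorname{sech}(b(\theta)y/\varepsilon)$. Every $\phi\in H^1(\Omega)$ decomposes uniquely as
$$\phi=f(\theta)Z+\psi,\qquad f\in H^1(\partial\Omega),\qquad \int_0^d\psi Z\,dy=0\ \text{ for a.e. }\theta. \tag{5.2}$$
Put
$$[f]^2=\int_{\partial\Omega}\big(\varepsilon|\nabla f|^2+\varepsilon^{-1}f^2\big),\qquad Q_\sigma(\phi_1,\phi_2)=\int_\Omega\nabla\phi_1\cdot\nabla\phi_2+(1-\sigma-P_\varepsilon)\phi_1\phi_2 .$$

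**Lemma 5.2.** *For $f,\psi$ as in (5.2), and uniformly for $|\sigma|\le\frac12$,*
$$\int_\Omega\rho\psi^2\le C\varepsilon^2\|\psi\|^2,\qquad Q_\sigma(\psi,\psi)\ge c\|\psi\|^2, \tag{5.3}$$
$$|Q_\sigma(fZ,\psi)|\le C\varepsilon[f]\,\|\psi\|, \tag{5.4}$$
$$Q_\sigma(fZ,fZ)=\int_{\partial\Omega}\Big(\frac\varepsilon b|\nabla f|^2-\frac b\varepsilon f^2\Big)+O(\varepsilon)[f]^2. \tag{5.5}$$

*Proof.* Apply Lemma 5.1 on each normal segment, in the variable $by/\varepsilon$. It gives
$$\varepsilon^{-2}\int_0^dp\psi^2dy\le(1-c_0)\int_0^d\psi_y^2\,dy,\qquad \psi(\theta,0)^2\le C\varepsilon\int_0^d\psi_y^2\,dy .$$
The second inequality implies the first part of (5.3), since $\rho$ is exponentially small outside $\mathcal D$. The first inequality, together with (3.1), $dx=(1+O(y))\,dy\,d\theta$ and the choice of $d$, yields
$$\int_\Omega P_\varepsilon\psi^2\le\Big(1-\frac{c_0}2\Big)\int_\Omega|\nabla\psi|^2+C\varepsilon\|\psi\|^2 .$$
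This completes the proof of (5.3).

Next, observe that
$$\Big(1+\frac y\varepsilon\Big)\big(|Z|+\varepsilon|Z_y|+|\nabla_\theta Z|\big)\le C\rho,\qquad \int_{\mathcal D}\rho\big(\varepsilon^{-2}f^2+|\nabla f|^2\big)\le C[f]^2. \tag{5.6}$$
Replace the metric by $dy^2+g_0$, which is a relative change $O(y)$, and replace $1-\sigma-P_\varepsilon$ by $-\varepsilon^{-2}p$. By (3.1), (5.3) and (5.6), this changes $Q_\sigma(fZ,\psi)$ by at most
$$C\varepsilon\int_{\mathcal D}\rho\big(\varepsilon^{-1}|f|+|\nabla f|\big)\big(|\nabla\psi|+\varepsilon^{-1}|\psi|\big)\le C\varepsilon[f]\,\|\psi\| .$$
In the same way, it changes $Q_\sigma(fZ,fZ)$ by $O(\varepsilon)[f]^2$. For the modified form we use
$$Z_{yy}+\varepsilon^{-2}pZ=\varepsilon^{-2}b^2Z+O(e^{-c/\varepsilon}),\qquad Z_y(\theta,0)=0,\qquad \int_0^dZ^2dy=\frac\varepsilon b+O(e^{-c/\varepsilon}).$$
These identities give (5.5), because the terms containing $\nabla_\theta Z$ contribute
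$$O(\varepsilon)\int_{\partial\Omega}\big(|f||\nabla f|+f^2\big)=O(\varepsilon)[f]^2 .$$

In the mixed term, the normal derivatives and the potential together contribute $O(e^{-c/\varepsilon})[f]\|\psi\|$, by the orthogonality in (5.2). Differentiating that orthogonality in $\theta$, we see that the tangential part equals
$$\int_{\partial\Omega}\int_0^d\big(f\,\nabla_\theta Z\cdot\nabla_\theta\psi-\psi\,\nabla f\cdot\nabla_\theta Z\big)\,dy\,d\theta .$$
This is $O(\varepsilon)[f]\|\psi\|$ by (5.3) and (5.6), which proves (5.4). ∎

*Proof of Proposition 2.3.* (a) Write $\phi=fZ+\psi$. The identity $Q_\sigma(\phi,\psi)=0$, with (5.3) and (5.4), gives $\|\psi\|\le C\varepsilon[f]$. The identity $Q_\sigma(\phi,fZ)=0$, with (5.5), then gives
$$[f]^2\le C\varepsilon^{-1}\int_{\partial\Omega}f^2 .$$
The function $q$ changes sign. However, an integration by parts shows that
$$\int_0^\infty q\operatorname{sech}^2(bt)\,dt=b^2\int_0^\infty(4+t\partial_t)\operatorname{sech}^4(bt)\,dt=3b^2\int_0^\infty\operatorname{sech}^4(bt)\,dt=2b .$$
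Using (3.1), $|q|\le C\rho$, (5.3) and (5.6), we obtain
$$-\varepsilon\int_\Omega(\partial_\varepsilon P_\varepsilon)\phi^2=\frac2\varepsilon\int_{\partial\Omega}bf^2+O(\varepsilon)[f]^2\ge c[f]^2 .$$
Since $\int_\Omega\phi^2\le C\varepsilon^2[f]^2$, part (a) follows.

(b) Define
$$q_\pm(f)=\int_{\partial\Omega}\Big((1\pm C\varepsilon)\frac\varepsilon b|\nabla f|^2-(1\mp C\varepsilon)\frac b\varepsilon f^2\Big).$$
For large $C$, Lemma 5.2 gives $Q_0(fZ,fZ)\le q_+(f)$ and $Q_0(\phi,\phi)\ge q_-(f)+c\|\psi\|^2$. So the index of $Q_0$ lies between the indices of $q_+$ and $q_-$.

These indices count the eigenvalues below $\mu=\varepsilon^{-2}(1+O(\varepsilon))$ of the operator $-b^{-1}\operatorname{div}(b^{-1}\nabla\,\cdot)$ on $\partial\Omega$. This operator is self-adjoint in $L^2(b\,d\theta)$ and has principal symbol $b^{-2}|\xi|^2$. By Weyl's law with sharp remainder [10], the number of its eigenvalues below $\mu$ is
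$$(2\pi)^{1-N}\omega_{N-1}\,\mu^{(N-1)/2}\int_{\partial\Omega}b^{N-1}+O\big(\mu^{(N-2)/2}\big).$$
This gives (1.4). ∎

## 6. The planar problem for every small parameter

Let $N=2$, and let $k$ be as in Theorem 1.2. Put
$$\delta=(\lambda e^{4\pi k/m})^{1/2},\qquad\text{so that}\qquad \sqrt\lambda\le\delta\le\ell^{-M_0/2}.$$
We write $\tilde O(a)$ for a quantity bounded by $\ell^Ca$. All constants in this section depend only on $\Omega$; in particular, they do not depend on $k$ or $M_0$. Only finitely many exponents $C$ occur. We fix $M_0$ so large that every quantity $\tilde O(\delta^{1/2})$ below is at most $\ell^{-5}$.

### 6.1. The main term

By the Riemann mapping theorem, with smoothness up to the boundary, each component of $\partial\Omega$ has a collar with conformal coordinates $z=(z_1,z_2)\in(\mathbb R/2\pi\mathbb Z)\times[0,2d)$. Here we decrease $d<1$ if necessary and adapt $\chi$. In these coordinates $dx=\kappa\,dz$ and $\Delta=\kappa^{-1}\Delta_z$, with $\kappa$ smooth and positive.

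We identify $\xi\in\partial\Omega$ with its coordinate $z_1$. Set $r_\xi=|z-(\xi,0)|$ where this is less than $d$, and $r_\xi=d$ elsewhere.

Let $G_\xi$ be the Neumann Green function, normalized by $\int_\Omega G_\xi(\varphi-\Delta\varphi)=4\pi\varphi(\xi)$ for smooth $\varphi$ with $\partial_\nu\varphi=0$. It is positive and symmetric, and Green's formula gives
$$\int_\Omega G_\xi=\int_{\partial\Omega}G_\xi\,b=4\pi. \tag{6.1}$$
Write $G_\xi=-4\chi(r_\xi)\ln r_\xi+H_\xi$. Then $\partial_\nu H_\xi=0$, and $(1-\Delta)H_\xi$ equals $4\chi(r_\xi)\ln r_\xi$ plus a smooth function of $(x,\xi)$. By $L^q$ estimates, $\xi\mapsto H_\xi$ is continuous into $C^1(\overline\Omega)$ and of class $C^1$ into $W^{2,3/2}(\Omega)\subset C(\overline\Omega)\cap H^1(\Omega)$.

For distinct points $\xi_1,\dots,\xi_k\in\partial\Omega$, define
$$\Psi=\sum_jG_{\xi_j},\qquad \Psi_i=\sum_{j\ne i}G_{\xi_j},\qquad \Phi=\sum_i\big(H_{\xi_i}(\xi_i)+2\ln\kappa(\xi_i)+\Psi_i(\xi_i)\big).$$
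The function $\Phi$ tends to $+\infty$ when two points collide, so its sublevel sets are compact. We work in the open set $\mathcal M=\{\Phi<\min\Phi+2\}$.

**Lemma 6.1.** *In $\mathcal M$ we have $\Psi_i(\xi_i)\le4\pi k/m+C$, and $|\xi_i-\xi_j|\ge c/\ell$ for $i\ne j$.*

*Proof.* Let $\mu=\min_{\partial\Omega}\Psi_i$. By (6.1), $\mu\le4\pi k/m\le\ell$. With the other points fixed, $\Phi$ equals $2\Psi_i(\xi_i)$ plus a constant and a uniformly bounded function of $\xi_i$. Hence $\Psi_i(\xi_i)\le\mu+C$, which proves the first claim.

Let $\langle\cdot\rangle$ denote the angular mean over the half-circle $\{r_{\xi_i}=1/\ell\}$. For $\eta\in\partial\Omega$ near $\xi_i$, reflection and Jensen's formula give $\langle\ln r_\eta\rangle=\ln\max\{r_\eta(\xi_i),1/\ell\}$. Since $H_\eta$ is uniformly Lipschitz, it follows that for every $\eta\in\partial\Omega$,
$$\langle G_\eta\rangle\le G_\eta(\xi_i)+C/\ell,\qquad \langle G_\eta\rangle\le4\ln\ell+C .$$
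The maximum principle gives $\Psi_i\ge\mu\,\mathcal U$ in $\Omega$. Use the second bound for $\eta=\xi_j$ and the first for the remaining points. Since $k\le C\ell$, we get
$$\mu-C\le\langle\Psi_i\rangle\le\Psi_i(\xi_i)-G_{\xi_j}(\xi_i)+4\ln\ell+C .$$
Thus $G_{\xi_j}(\xi_i)\le4\ln\ell+C$, which proves the second claim. ∎

Write $r_i=r_{\xi_i}$ and $\partial_j=\partial/\partial\xi_j$. The half-discs $B_i=\{r_i<\ell^{-2}\}$ are disjoint. Define $\delta_i>0$ and the main term $U$ by
$$8\delta_i^2=\lambda\kappa(\xi_i)\,e^{H_{\xi_i}(\xi_i)+\Psi_i(\xi_i)},\qquad U=\sum_i\big(H_{\xi_i}-2\chi(r_i)\ln(\delta_i^2+r_i^2)\big).$$
Lemma 6.1 gives $c\sqrt\lambda\le\delta_i\le C\delta$ and $\partial_j\ln\delta_i=\tilde O(1)$. We have $\partial_\nu U=0$, $\|U\|_\infty=\tilde O(1)$, and
$$U=\Psi-2\sum_i\chi(r_i)\ln(1+\delta_i^2/r_i^2)\le\Psi. \tag{6.2}$$
Finally, set
$$P=\lambda e^U,\qquad w_i=\frac{8\delta_i^2}{(\delta_i^2+r_i^2)^2},\qquad P_0=\kappa^{-1}\sum_iw_i\mathbf 1_{B_i},\qquad J(u)=\frac12\|u\|^2-\int_\Omega\lambda e^u .$$

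### 6.2. The error estimate

We measure errors in $L^s$ with $s=\ell/(\ell-1)$. If $|f|\le\lambda^{-2}$, then $\|f\|_s\le e^2\|f\|_1^{1-1/\ell}$. Since $\delta\ge\sqrt\lambda$, an $L^1$ bound $\tilde O(1)$ or $\tilde O(\delta)$ for such an $f$ therefore gives the same bound in $L^s$.

Trudinger's inequality gives $\|\phi\|_q\le C\sqrt q\,\|\phi\|$ and $\|e^{|\phi|}\|_q\le Ce^{Cq\|\phi\|^2}$ for $q\ge1$. By Hölder's inequality, for $n\le3$ and $\|\phi_0\|\le1/\ell$,
$$\int_\Omega|f\phi_1\cdots\phi_n|\,e^{|\phi_0|}\le\tilde O(1)\,\|f\|_s\|\phi_1\|\cdots\|\phi_n\|. \tag{6.3}$$

**Lemma 6.2.** *Uniformly in $\mathcal M$,*
$$\Psi\le4\pi k/m+C\ln\ell\quad\text{and}\quad P=\tilde O(\delta^2)\qquad\text{outside }\textstyle\bigcup B_i, \tag{6.4}$$
$$\|P\|_s=\tilde O(1),\qquad \|P-P_0\|_s+\|(1-\Delta)U-P_0\|_s=\tilde O(\delta), \tag{6.5}$$
$$\int_\Omega P=4\pi k+\tilde O(\delta),\qquad J(U)=c_{k,\lambda}-2\pi\Phi+\tilde O(\delta), \tag{6.6}$$
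*where $c_{k,\lambda}$ does not depend on the points.*

*Proof.* In $B_i$ we have $|\nabla\Psi_i|\le Ck\ell\le C\ell^2$. Together with Lemma 6.1, this gives the bound for $\Psi$ on the half-circles $\{r_i=\ell^{-2}\}$. The maximum principle for the mixed boundary problem extends it to $\Omega\setminus\bigcup B_i$. The bound for $P$ then follows from (6.2).

By the choice of $\delta_i$,
$$\ln(P/P_0)=O(\ell^2r_i)+\tilde O(\delta^2)\quad\text{in }B_i, \tag{6.7}$$
and the right-hand side is bounded. Scaling gives
$$\int_{B_i}w_i\,dz=4\pi+\tilde O(\delta^2),\qquad \int_{B_i}r_iw_i\,dz=O(\delta),$$
$$\int_{B_i}w_i\ln w_i\,dz=-8\pi\ln\delta_i+\text{const}+\tilde O(\delta^2).$$
Hence $\|P-P_0\|_1=\tilde O(\delta)$ and $\int P=4\pi k+\tilde O(\delta)$. Since $P,P_0\le C/\lambda$, the $L^s$ bounds for $P$ and $P-P_0$ follow.

Next, (6.2) gives
$$(1-\Delta)U=\sum_i\Big(\kappa^{-1}\chi(r_i)w_i-2\chi(r_i)\ln(1+\delta_i^2/r_i^2)+O(\delta_i^2)\Big).$$
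Each logarithmic term has $L^2$ norm $O(\delta_i)$, and $w_i=\tilde O(\delta^2)$ outside $B_i$. This completes (6.5).

Finally, by (6.5) and (6.7),
$$\|U\|^2=\int_\Omega P_0U+\tilde O(\delta)=\sum_i\int_{B_i}w_i\big(\ell+\ln w_i-\ln\kappa(\xi_i)\big)\,dz+\tilde O(\delta).$$
The sum $\sum_i(2\ln\delta_i+\ln\kappa(\xi_i))$ differs from $\Phi$ by a constant depending only on $k$ and $\lambda$. This proves (6.6). ∎

### 6.3. The remainder term and the proof of Theorem 1.2

Let $\zeta(z)=z_1\chi(|z|)$, and define
$$\Lambda_i\phi=\delta_i^{-2}\int_{B_i}\zeta\Big(\frac{z-(\xi_i,0)}{\delta_i}\Big)\phi\,dz,\qquad X=\{\phi\in H^1(\Omega):\Lambda_i\phi=0\text{ for all }i\}.$$
Let $Q=J''(U)$, that is, $Q(\phi,\psi)=\int_\Omega\nabla\phi\cdot\nabla\psi+(1-P)\phi\psi$. The next result is proved in Section 6.4.

**Proposition 6.3.** *Uniformly in $\mathcal M$, the self-adjoint operator representing $Q$ on $X$ has an inverse of norm at most $C\ell^4$.*

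*Step 1: the projected problem.* We seek $\phi\in X$ such that $J'(U+\phi)$ vanishes on $X$. This means that
$$Q(\phi,\psi)=\int_\Omega\big(P-(1-\Delta)U+P(e^\phi-1-\phi)\big)\psi\qquad\text{for all }\psi\in X .$$
By Proposition 6.3, (6.3) and (6.5), this is a fixed point problem for a map on $\{\phi\in X:\|\phi\|\le\delta^{1/2}\}$ with values of norm $\tilde O(\delta)$ and Lipschitz constant $\tilde O(\delta^{1/2})$. It therefore has a unique solution in this ball, and $\|\phi\|=\tilde O(\delta)$. For some numbers $c_i$,
$$J'(U+\phi)=\sum_ic_i\Lambda_i,\qquad \Lambda_i\phi=0\quad(1\le i\le k).$$
The linearization of this system in $(\phi,c_1,\dots,c_k)$ is invertible, because $J''(U+\phi)=Q+\tilde O(\delta)$. By the implicit function theorem, $\phi$ is of class $C^1$ on $\mathcal M$.

*Step 2: the choice of the points.* By (6.3), (6.5) and (6.6),
$$F:=J(U+\phi)=c_{k,\lambda}-2\pi\Phi+\tilde O(\delta).$$
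So the maximum of $F$ on the compact set $\{\Phi\le\min\Phi+1\}$ is attained where $\Phi<\min\Phi+1$, and it is a critical point. Differentiating $\Lambda_i\phi=0$, we find at this point
$$0=\delta_j\partial_jF=\sum_ic_i\big(\Lambda_i(\delta_j\partial_jU)-\delta_j(\partial_j\Lambda_i)\phi\big),\qquad 1\le j\le k. \tag{6.8}$$
The kernel of the functional $\delta_j\partial_j\Lambda_i$ is $\tilde O(1)$ in $L^1$ and is bounded by $\lambda^{-2}$. Hence $\delta_j(\partial_j\Lambda_i)\phi=\tilde O(\delta)$ by (6.3). Moreover, uniformly in $\Omega$,
$$\delta_j\partial_jU=\chi(r_j)\frac{4\delta_j(z_1-\xi_j)}{\delta_j^2+r_j^2}+\tilde O(\delta).$$
The first term on the right is $\tilde O(\delta)$ outside $B_j$. Thus the matrix in (6.8) is $c_*I$ plus a matrix with entries $\tilde O(\delta)$, where
$$c_*=\int_{\mathbb R^2_+}\frac{4z_1^2\,\chi(|z|)}{1+|z|^2}\,dz>0 .$$
Since $k\le C\ell$, this matrix is invertible, and all the $c_i$ vanish. Hence $u=U+\phi$ solves (1.1). It is smooth by elliptic regularity and positive by the maximum principle.

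*Step 3: asymptotics.* The first estimate in (1.5) follows from (6.3), (6.5) and (6.6). For the second, note that $\|u-\Psi\|_1=\tilde O(\delta)$ by (6.2).

On $\{y=1/\ell\}$ we have (6.4) and $\mathcal U\ge1-C/\ell$. The maximum principle gives
$$\Psi\le\Big(\frac{4\pi k}m+C\ln\ell\Big)\,\mathcal U\qquad\text{in }\{y\ge1/\ell\}.$$
Also $\int_{\{y<1/\ell\}}\Psi\le Ck/\ell\le C$. So the positive part of $\Psi-\frac{4\pi k}m\,\mathcal U$ has integral at most $C\ln\ell$. By (6.1), this function has integral zero, and (1.5) follows.

On each compact subset of $\Omega$, $\lambda e^u=Pe^\phi$ is bounded in $L^2$, by (6.4). Interior elliptic estimates turn (1.5) into $u-\frac{4\pi k}m\,\mathcal U=O(\ln\ell)$ locally uniformly. Together with (4.1), this proves (1.2). ∎

### 6.4. The linear theory for the chain of bubbles

*Proof of Proposition 6.3.* Let $\widehat Q$ be the form $Q$ with $P_0$ in place of $P$. By (6.3) and (6.5), $Q-\widehat Q$ has norm $\tilde O(\delta)$. We show that:

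- $\widehat Q(\phi,\phi)\le-2\|\phi\|^2$ on a $k$-dimensional subspace of $X$;
- $\widehat Q(\phi,\phi)\ge c\ell^{-4}\|\phi\|^2$ on a subspace of $X$ of codimension at most $k$.

The operator representing $Q$ is a compact perturbation of the identity. The min-max principle then shows that its spectrum avoids $(-1,c\ell^{-4}/2)$, which proves the proposition.

*Step 1: the negative subspace.* The functions $\eta_i=\min\{1,\ln_+(\ell^{-2}/r_i)\}$ have disjoint supports, and they lie in $X$ by parity. They satisfy $\|\eta_i\|^2=\pi+o(1)$ and $\int P_0\eta_i^2=4\pi+o(1)$. Their span has the first property.

*Step 2: the positive subspace.* Let $\phi\in X$ satisfy $\int_{B_i}w_i\phi\,dz=0$ for every $i$. Since $P_0=0$ outside $\bigcup B_i$, it suffices to prove that
$$\int_{B_i}\Big(|\nabla\phi|^2+\frac12\phi^2-P_0\phi^2\Big)dx\ge c\ell^{-4}\int_{B_i}|\nabla\phi|^2dx. \tag{6.9}$$
Use the coordinates
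$$z-(\xi_i,0)=\delta_ie^t(\cos\vartheta,\sin\vartheta),\qquad 0<\vartheta<\pi,\qquad t<T:=\ln(\ell^{-2}/\delta_i).$$
Then $T\le\ell$ and $e^{-T}=\tilde O(\delta)$. The Dirichlet integral is conformally invariant, and $w_i\,dz=2\operatorname{sech}^2t\,dt\,d\vartheta$. For $T-1<t<T$ we have $dx\ge c\ell^{-4}dt\,d\vartheta$.

Expand $\phi=\sum_{n\ge0}f_n(t)\cos n\vartheta$. Inequality (6.9) follows from
$$\int_{-\infty}^T\big(f_n'^2+n^2f_n^2-2f_n^2\operatorname{sech}^2t\big)\ge c\int_{-\infty}^T\big(f_n'^2+n^2f_n^2\big)\qquad(n\ge1) \tag{6.10}$$
and, for a given constant $c_1>0$,
$$\int_{-\infty}^T\big(f_0'^2-2f_0^2\operatorname{sech}^2t\big)+c_1\ell^{-4}\int_{T-1}^Tf_0^2\ge c\ell^{-4}\int_{-\infty}^Tf_0'^2. \tag{6.11}$$

For $n\ge2$, (6.10) holds with $c=\frac12$.

For $n=1$, the condition $\Lambda_i\phi=0$ reads $\int f_1e^{3t}\chi(e^t)\,dt=0$. Suppose that (6.10) fails along a sequence with $c\to0$ and $T\to\infty$, and normalize $\int_{-\infty}^T(f_1'^2+f_1^2)=1$. A weak limit $f\in H^1(\mathbb R)$ satisfies the same linear condition, and
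$$\int(f'^2+f^2)\le1\le2\int f^2\operatorname{sech}^2t .$$
But $\int(f'^2+f^2-2f^2\operatorname{sech}^2t)=\int(f'+f\tanh t)^2$. So $f$ is a nonzero multiple of $\operatorname{sech}t$, which contradicts the linear condition.

For $n=0$, put $D=\int_{-\infty}^Tf_0'^2$. The condition $\int_{-\infty}^Tf_0\operatorname{sech}^2t=0$ gives $f_0(T)^2\le CTD$. Extend $f_0$ by the constant $f_0(T)$ and decompose it as in (5.1). Then
$$a_0^2\le Ce^{-4T}f_0(T)^2=\tilde O(\delta)D,\qquad D=\frac43a_1^2+\int g'^2,$$
$$\int_{-\infty}^T\big(f_0'^2-2f_0^2\operatorname{sech}^2t\big)\ge\frac23\int g'^2-4a_0^2. \tag{6.12}$$
On $[T-1,T]$ we have $g^2\le CT\int g'^2$ and $|a_1|\le2(|f_0|+|a_0|+|g|)$. Absorbing the term $a_0^2$, we obtain
$$D\le C\int_{T-1}^Tf_0^2+C\ell\int g'^2 .$$
Combined with (6.12), this proves (6.11), and hence the proposition. ∎

## References

1. O. Agudelo, A. Pistoia, *Boundary concentration phenomena for the higher-dimensional Keller–Segel system*, arXiv:1603.06445.
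2. M. Ahmedou, T. Bartsch, Z. Hu, *Blow-up solutions for the steady state of the Keller–Segel system on Riemann surfaces*, arXiv:2409.00519.
3. D. Bonheure, J.-B. Casteras, B. Noris, *Layered solutions with unbounded mass for the Keller–Segel equation*, J. Fixed Point Theory Appl. 19 (2017), 529–558.
4. D. Bonheure, J.-B. Casteras, B. Noris, *Multiple positive solutions of the stationary Keller–Segel system*, arXiv:1603.07374.
5. D. Bonheure, J.-B. Casteras, C. Román, *Unbounded mass radial solutions for the Keller–Segel equation in the disk*, arXiv:1709.10471.
6. B. E. J. Dahlberg, *On the distribution of Fekete points*, Duke Math. J. 45 (1978), 537–542.
7. M. del Pino, A. Pistoia, G. Vaira, *Large mass boundary condensation patterns in the stationary Keller–Segel system*, J. Differential Equations 261 (2016), 3414–3462; arXiv:1403.2511.
8. M. del Pino, J. Wei, *Collapsing steady states of the Keller–Segel system*, Nonlinearity 19 (2006), 661–684.
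9. P. Esposito, M. Grossi, A. Pistoia, *On the existence of blowing-up solutions for a mean field equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 227–257.
10. L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968), 193–218.
11. E. F. Keller, L. A. Segel, *Initiation of slime mold aggregation viewed as an instability*, J. Theoret. Biol. 26 (1970), 399–415.
12. M. Kowalczyk, A. Pistoia, G. Vaira, *Maximal solution of the Liouville equation in doubly connected domains*, arXiv:1808.00127.
13. F.-H. Lin, W.-M. Ni, J. Wei, *On the number of interior peak solutions for a singularly perturbed Neumann problem*, Comm. Pure Appl. Math. 60 (2007), 252–281.
14. F. Mahmoudi, A. Malchiodi, *Concentration on minimal submanifolds for a singularly perturbed Neumann problem*, Adv. Math. 209 (2007), 460–525.
15. A. Malchiodi, M. Montenegro, *Boundary concentration phenomena for a singularly perturbed elliptic problem*, Comm. Pure Appl. Math. 55 (2002), 1507–1568.
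16. A. Malchiodi, M. Montenegro, *Multidimensional boundary layers for a singularly perturbed Neumann problem*, Duke Math. J. 124 (2004), 105–143.
17. F. Pacard, F. Pacella, B. Sciunzi, *Solutions of semilinear elliptic equations in tubes*, J. Geom. Anal. 24 (2014), 445–471.
18. A. Pistoia, G. Vaira, *Steady states with unbounded mass of the Keller–Segel system*, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 203–222.
19. T. Senba, T. Suzuki, *Some structures of the solution set for a stationary system of chemotaxis*, Adv. Math. Sci. Appl. 10 (2000), 191–224.
20. G. Wang, J. Wei, *Steady state solutions of a reaction-diffusion system modeling chemotaxis*, Math. Nachr. 233/234 (2002), 221–236.
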